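\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\ov{\overline}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
    CHUI'S CONJECTURE FOR ARBITRARY POLES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We show that a regular $n$-gon inscribed in the unit circle minimizes the $L^p$ norm, $0<p<2$, of a sum of $n$ Cauchy kernels in the unit disk even when the poles may lie anywhere in the closed disk, and that there are no other minimizers. This follows from a sharp inequality for rational functions with arbitrary zeros and poles. It extends Bezrukov's theorem from convex functionals to those convex in the logarithm, a class which we prove to be optimal. We also answer a question of Doubtsov, Tselishchev and Vasilyev on unequal charges inside the disk.
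\end{abstract}

\section{Introduction}

Place $n$ unit charges at points $a_1,\dots,a_n$ of the plane. Up to a constant factor, the mean strength of their two-dimensional electrostatic field in the unit disk $\D$ is
\[
I_n(a)=\int_\D\left|\sum_{k=1}^n\frac1{z-a_k}\right|dA,
\]
where $dA$ is the area measure. Chui \cite{Chui} conjectured in 1971 that, if the charges are confined to the unit circle $\T$, then $I_n$ is smallest at the $n$-th roots of unity.

\textbf{Known results.} Newman \cite{Newman} showed that $I_n(a)\ge\pi/18$ for $a\in\T^n$. Abakumov, Borichev and Fedorovskiy \cite{ABF} proved the analogue of the conjecture for a family of weighted $L^2$ norms; see also Corbett \cite{Corbett}. The conjecture itself was settled in 2026 by Bezrukov \cite{Bezrukov}. He considered the fractions
\begin{equation}\label{f}
f(z)=\frac{Q(z)}{P(z)},\qquad P(z)=\prod_{k=1}^n(z-a_k),\quad Q(z)=\prod_{j=1}^{n-1}(z-b_j),
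\end{equation}
with $a\in\T^n$ and $b\in\C^{n-1}$. He proved that $z^{n-1}/(z^n-1)$ minimizes $\int_\D\rho(|z|)\Psi(|f|)\,dA$ for every integrable radial weight $\rho$ and every even convex $\Psi$. This covers $L^p$ norms with $p\ge1$. His argument works on each circle $|z|=r$ separately and requires all poles to be outside that circle. It does not describe the cases of equality.

Much less was known about charges inside the disk. Doubtsov, Tselishchev and Vasilyev \cite{DTV} extended Newman's bound to unequal positive charges on $\T$ and to higher dimensions, where the sharp order was then found in \cite{DVV}. They asked whether the planar bound survives when the poles are allowed to enter $\D$. For unit charges they obtained it when the poles are, in total, either very close to $\T$ or sufficiently far from it.

Our main result allows arbitrary poles, enlarges the class of functions $\Psi$, and identifies the minimizers. Call a function $\Psi:[0,\infty)\to\R$ \textit{admissible} if it is continuous and $t\mapsto\Psi(e^t)$ is convex on $\R$. Even convex functions, restricted to $[0,\infty)$, are admissible. So are $\log(1+x)$, $\log^+x$, and $x^p$ for every $p>0$. Put
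\[
M=\prod_{k=1}^n\max(1,|a_k|),\qquad f_c(z)=\frac{z^{n-1}}{z^n-c}.
\]
Thus $M$ is the Mahler measure of $P$, and $M=1$ when all poles lie in $\ov\D$.

\begin{theorem}\label{main}
Let $n\ge1$, $a\in\C^n$, $b\in\C^{n-1}$, and let $f$ be given by \eqref{f}. Let $\Psi$ be admissible, and let $\rho:(0,1)\to[0,\infty)$ be measurable with $0<\int_0^1\rho(r)r\,dr<\infty$. Assume that at least one of the following holds:
\begin{itemize}
\item[\rm(A)] $|a_k|\ge1$ for all $k$;
\item[\rm(B)] $\rho$ is non-increasing.
\end{itemize}
Then
\begin{equation}\label{ineq}
\int_\D\rho(|z|)\Psi(|f(z)|)\,dA\ \ge\ \int_\D\rho(|z|)\Psi(|f_M(z)|)\,dA.
\end{equation}
If $\Psi(e^t)$ is strictly convex and the right-hand side is finite, then equality holds if and only if $f=f_c$ for some $c$ with $|c|=M$.
\end{theorem}

For convex $\Psi$, inequality \eqref{ineq} in case (A) follows from \cite[Theorem 2]{Bezrukov}. Case (B) includes the unweighted integral and the weights $(1-|z|^2)^\alpha$, $\alpha>0$. Some condition on $\rho$ is needed once the poles enter the disk. Indeed, the means of $|f_1|$ over $|z|=r$ tend to infinity as $r\to1$, so \eqref{ineq} fails for $f=1/z$ and $\Psi(x)=x$ if $\rho$ is concentrated near $r=1$.

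A sum $\sum c_k/(z-a_k)$ with $\sum c_k=1$ has the form \eqref{f}, and $f_c$ has $n$ simple poles with residues $1/n$. Taking $\rho\equiv1$ and $\Psi(x)=x^p$, we therefore obtain the following.

\begin{corollary}\label{cor}
Let $0<p<2$, $a_1,\dots,a_n\in\ov\D$, and let $c_1,\dots,c_n$ be complex numbers with non-zero sum. Then
\[
\int_\D\left|\sum_{k=1}^n\frac{c_k}{z-a_k}\right|^pdA\ \ge\ \left|\sum_{k=1}^nc_k\right|^p\int_\D\left|\frac{z^{n-1}}{z^n-1}\right|^pdA.
\]
Equality holds if and only if $c_1=\dots=c_n$ and the points $a_k$ are equispaced on $\T$.
\end{corollary}

In particular, Chui's conjecture is true in the closed disk. In terms of the complete elliptic integral $K(t)=\frac14\int_0^{2\pi}|1-te^{i\theta}|^{-1}d\theta$, we have
\[
\min_{a\in\ov\D^{\,n}}I_n(a)=4\int_0^1t^{1/n}K(t)\,dt\ \ge\ 4.
\]

The class of admissible functions is invariant under $\Psi(x)\mapsto\Psi(\gamma x)$, $\gamma>0$, which amounts to changing the size of the charges. The next theorem shows that this class cannot be enlarged, even for equal charges on $\T$.

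\begin{theorem}\label{sharp}
Let $n\ge2$ and let $\Psi:[0,\infty)\to\R$ be continuous. Suppose that, for every $\gamma>0$ and all $0<r_1<r_2<1$, the roots of unity minimize
\[
\int_{r_1<|z|<r_2}\Psi\left(\gamma\left|\sum_{k=1}^n\frac1{z-a_k}\right|\right)dA
\]
over $a\in\T^n$. Then $\Psi$ is admissible.
\end{theorem}

Theorem \ref{sharp} makes use of the freedom in the choice of weight. We do not know whether, for the single weight $\rho\equiv1$ and equal charges, the roots of unity are optimal for every non-decreasing $\Psi$.

Corollary \ref{cor} answers the question of \cite{DTV} for unit charges, with the best constant for each $n$. A short separate argument answers it for all positive charges.

\begin{theorem}\label{unequal}
For $a_1,\dots,a_n\in\ov\D$ and $c_1,\dots,c_n>0$,
\[
\int_\D\left|\sum_{k=1}^n\frac{c_k}{z-a_k}\right|dA\ \ge\ \frac{2\pi}5\cdot\frac{\sum_kc_k^2}{\sum_kc_k}.
\]
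\end{theorem}

\section{Proof overview}

Up to a constant, an admissible function is a positive mixture of the functions $\log^+(x/\lambda)$, and for these the circular integrals can be computed by Jensen's formula. This reduction is the one used by Arestov \cite{Arestov} for Bernstein's inequality in $L^p$, $p<1$. As in Cartan's identity in Nevanlinna theory, the result is an average over $w$ of an expression in the roots of the equation $zf(z)=w$.

The modulus of the product of these roots depends only on $w$ and $|P(0)|$. If there are no poles inside the circle, the best one can do is to give all roots the same modulus, which is exactly what $f_c$ does. This proves case (A). An analogous extremal property of $z^n+c$ among polynomials was found by Dubickas and Pritsker \cite{DP}.

When there are poles inside the circle, the inequality on that circle may be false, so we integrate over a whole disk. We order the roots by modulus and pair the $k$-th root with the $k$-th pole. The integral then splits into $n$ terms $\Lambda(u_k,t_k)$, where $t_k=\log|a_k|$ and the function $u_k$ describes the motion of the $k$-th root. The functional $\Lambda(u,t)$ is convex in $u$. By P\'olya's area inequality, it is non-increasing in $t$ whenever $u$ is subharmonic and behaves like $\log|v|$ at infinity.

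The individual functions $u_k$ need not be subharmonic, but \textit{the average of the first $j$ of them always is}. So we push the innermost pole outwards until it reaches the level of the next one, average the two terms, push them together, and continue until we reach $\T$. No step increases the sum. This proves case (B).

\section{Minimization on circles}

\textbf{Terminology.} We write $x^+=\max(x,0)$ and $x^-=(-x)^+$. Let $m$ be the normalized arc length on $\T$, and let $\D_T=\{|z|<T\}$. For $\lambda,r>0$, set
\[
L^\lambda_r(f)=\int_\T\log^+\frac{|f(r\zeta)|}\lambda\,dm(\zeta).
\]
The polynomials $P$ and $Q$ are allowed to have common zeros. We number the poles so that $|a_1|\le\dots\le|a_n|$.

Suppose that $P(0)\ne0$. For $w\in\C\setminus\{0,1\}$, the polynomial
\[
F_w(z)=wP(z)-zQ(z)
\]
has degree $n$, leading coefficient $w-1$ and constant term $wP(0)$. Denote its roots, counted with multiplicity, by $z_k(w)$, where $0<|z_1(w)|\le\dots\le|z_n(w)|$. The moduli $|z_k(w)|$ are continuous in $w$, and
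\begin{equation}\label{prod}
\prod_{k=1}^n|z_k(w)|=\frac{|w|\,|P(0)|}{|w-1|}.
\end{equation}

\begin{lemma}\label{mix}
If $\Psi$ is admissible, then there is a positive measure $\mu$ on $(0,\infty)$ such that
\[
\Psi(x)=\Psi(0)+\int_0^\infty\log^+\frac x\lambda\,d\mu(\lambda),\qquad x\ge0.
\]
If $\Psi(e^t)$ is strictly convex, then every non-empty open interval has positive $\mu$-measure.
\end{lemma}

\begin{proof}
The convex function $\psi(t)=\Psi(e^t)$ has the finite limit $\Psi(0)$ at $-\infty$. Hence its right derivative $\psi'$ tends to $0$ there, and $\psi(t)=\Psi(0)+\int_\R(t-s)^+\,d\psi'(s)$. Let $\mu$ be the image of $d\psi'$ under the map $s\mapsto e^s$.
\end{proof}

\begin{lemma}\label{jensen}
If $P(0)\ne0$, then for all $\lambda,r>0$,
\begin{equation}\label{cartan}
L^\lambda_r(f)=\int_\T\sum_{k=1}^n\left(\log^+\frac r{|z_k(\lambda r\eta)|}-\log^+\frac r{|a_k|}\right)dm(\eta).
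\end{equation}
\end{lemma}

\begin{proof}
We use twice the formula $\int_\T\log|1-\xi\zeta|\,dm(\zeta)=\log^+|\xi|$. For $w\ne0,1$ we have
\[
1-\frac{zf(z)}w=\frac{F_w(z)}{wP(z)}=\prod_{k=1}^n\frac{1-z/z_k(w)}{1-z/a_k}.
\]
Put $z=r\zeta$ and $w=\lambda r\eta$, and integrate $\log|1-zf(z)/w|$ over $(\zeta,\eta)\in\T^2$. This function is bounded above by the integrable function $\log(1+|f(r\zeta)|/\lambda)$, so the order of integration does not matter. Integrating in $\eta$ first gives the left-hand side of \eqref{cartan}. Integrating in $\zeta$ first gives the right-hand side.
\end{proof}

For $f=f_M$ we have $F_w(z)=(w-1)z^n-wM$, so all roots have the same modulus. Since $M\ge1$, Lemma \ref{jensen} gives, for $0<r<1$,
\begin{equation}\label{extremal}
L^\lambda_r(f_M)=\int_\T\log^+\frac{r^{n-1}|r\eta-1/\lambda|}M\,dm(\eta).
\end{equation}

\begin{theorem}\label{circles}
Let $|a_k|\ge1$ for all $k$. Then $L^\lambda_r(f)\ge L^\lambda_r(f_M)$ for all $\lambda>0$ and $0<r<1$. If there are two different radii in $(0,1)$ at which equality holds for every $\lambda>0$, then $f=f_c$ with $|c|=M$.
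\end{theorem}

\begin{proof}
Here $|P(0)|=M$, and the terms $\log^+(r/|a_k|)$ in \eqref{cartan} vanish. Define
\[
d_r(w)=\sum_{k=1}^n\log^+\frac r{|z_k(w)|}-\log^+\prod_{k=1}^n\frac r{|z_k(w)|}.
\]
This function is continuous and non-negative on $\C\setminus\{0,1\}$. By \eqref{prod}, \eqref{cartan} and \eqref{extremal},
\[
L^\lambda_r(f)-L^\lambda_r(f_M)=\int_\T d_r(\lambda r\eta)\,dm(\eta)\ge0.
\]

Suppose that equality holds at some $r$ for every $\lambda$. Then $d_r\equiv0$. Take $w$ on the circle $|w|/|w-1|=r^n/M$. By \eqref{prod}, the moduli of the roots have product $r^n$. Since $d_r(w)=0$, none of them is less than $r$, and so all of them equal $r$. As $P$ has no zeros in $\D$, each of these roots satisfies $zf(z)=w$. In particular, different $w$ give different roots. Therefore the rational function
\[
B(z)=\frac{zf(z)}{zf(z)-1}
\]
has modulus $r^n/M$ at infinitely many points of the circle $|z|=r$. It follows that
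\[
B(z)\,\ov{B(r^2/\ov z)}=r^{2n}/M^2
\]
identically, because the left-hand side is a rational function of $z$.

If this holds for two radii $r_1\ne r_2$, then $r_1^{-2n}B(r_1^2z)=r_2^{-2n}B(r_2^2z)$ for all $z$. The function $B$ is holomorphic at $0$, and comparison of Taylor coefficients shows that it is a multiple of $z^n$. Thus $B(z)=z^n/c$ with $|c|=M$, and $zf=B/(B-1)=z^n/(z^n-c)$.
\end{proof}

\section{Minimization on disks}

Throughout this section, $0<T\le1$ and $\lambda>0$ are fixed. We rely on P\'olya's inequality \cite{Polya}, \cite[Theorem 5.3.5]{Ransford}: every compact set $E\subset\C$ satisfies
\begin{equation}\label{polya}
\area E\le\pi(\capa E)^2,
\end{equation}
where $\capa$ is the logarithmic capacity.

Let $\mathcal U$ be the class of subharmonic functions $u$ on $\C$ such that $u(v)=\log|v|+o(1)$ as $v\to\infty$. For real-valued $u\in L^1(\D_T)$ and $t\in\R$, define
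\[
\Lambda(u,t)=\int_{\D_T}\bigl(\max(u(v),t)-\max(\log|v|,t)\bigr)\,dA(v).
\]
This functional is convex in $u$. Since $T\le1$, we also have
\begin{equation}\label{outside}
\Lambda(u,t)=\int_{\D_T}(u-t)^+\,dA\qquad\text{for }t\ge0.
\end{equation}

\begin{lemma}\label{mono}
If $u\in\mathcal U$, then $\Lambda(u,t)$ is a non-increasing function of $t$.
\end{lemma}

\begin{proof}
We first recall the standard consequence of \eqref{polya} that
\begin{equation}\label{level}
\area\{u\le s\}\le\pi e^{2s},\qquad s\in\R.
\end{equation}
Let $E\subset\{u\le s\}$ be a compact set of positive area, and hence of positive capacity. Let $\Omega$ be the component of its complement in the Riemann sphere that contains $\infty$. The Green function $g\ge0$ of $\Omega$ with pole at $\infty$ satisfies $g(v)=\log|v|-\log\capa E+o(1)$. Hence $u-s-g$ extends to a subharmonic function on $\Omega$, with value $\log\capa E-s$ at $\infty$. As $u$ is upper semicontinuous, the upper limit of this function at every point of $\partial\Omega\subset E$ is at most $0$. The maximum principle gives $\capa E\le e^s$. Now \eqref{level} follows from \eqref{polya} and the inner regularity of area.

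For $t<t'$ and any $x$, we have $\max(x,t')-\max(x,t)=\int_t^{t'}\mathbf 1_{\{x\le s\}}\,ds$. Thus
\[
\Lambda(u,t')-\Lambda(u,t)=\int_t^{t'}\Bigl(\area\bigl(\D_T\cap\{u\le s\}\bigr)-\pi\min(T^2,e^{2s})\Bigr)ds,
\]
and the integrand is non-positive by \eqref{level}.
\end{proof}

Suppose again that $P(0)\ne0$. For $v\ne0,1/\lambda$, put
\[
t_k=\log|a_k|,\qquad u_k(v)=\log|v|+t_k-\log|z_k(\lambda v)|,\qquad S_j=u_1+\dots+u_j,
\]
and let $S_0=0$. Then $t_1\le\dots\le t_n$. By \eqref{prod},
\begin{equation}\label{Sn}
S_n(v)=(n-1)\log|v|+\log|v-1/\lambda|.
\end{equation}
The next lemma is a variant of the classical subharmonicity of the spectral radius.

\begin{lemma}\label{subh}
For $j=1,\dots,n$, the function $S_j/j$ extends to a function of the class $\mathcal U$.
\end{lemma}

\begin{proof}
The roots of $F_w$ are the common zeros of $P$ and $zQ$, which do not depend on $w$, together with the solutions of $zf(z)=w$. So, if $w$ is not $0$, $1$ or a critical value of $zf$, the roots can be labelled locally as non-vanishing holomorphic functions $\zeta_1(w),\dots,\zeta_n(w)$. Then
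\[
S_j(v)=j\log|v|+t_1+\dots+t_j+\max_{J}\sum_{i\in J}\log\frac1{|\zeta_i(\lambda v)|},
\]
where $J$ runs over the $j$-element subsets of $\{1,\dots,n\}$. A maximum of finitely many harmonic functions is subharmonic. Hence $S_j$ is subharmonic outside a finite set.

To remove this set, it suffices to check that each $u_k$ is bounded above on bounded sets. Let $z$ be a root of $F_w$. If $|z|\le|a_1|/2$, then $w/z=f(z)$, and $f$ is bounded in this disk. Otherwise $|w/z|\le2|w|/|a_1|$. So $|w/z_k(w)|$ is bounded for bounded $w$, as required.

Finally, $F_w/(w-1)\to P$ as $w\to\infty$. Therefore $|z_k(w)|\to|a_k|$, and $u_k(v)=\log|v|+o(1)$ for each $k$.
\end{proof}

\begin{theorem}\label{disks}
For all $a\in\C^n$ and $b\in\C^{n-1}$,
\[
\int_{\D_T}\log^+\frac{|f|}\lambda\,dA\ \ge\ \int_{\D_T}\log^+\frac{|f_M|}\lambda\,dA.
\]
\end{theorem}

\begin{proof}
The function $\log|z-\xi|$, regarded as an element of $L^1(\D)$, depends continuously on $\xi$. Hence both sides are continuous in $(a,b)$, and we may assume that $P(0)\ne0$.

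By Lemma \ref{subh}, the functions $u_k=S_k-S_{k-1}$ are integrable on $\D_T$. Observe that
\[
\log^+\frac{|v|}{|z_k(\lambda v)|}-\log^+\frac{|v|}{|a_k|}=\max(u_k(v),t_k)-\max(\log|v|,t_k).
\]
Multiply \eqref{cartan} by $2\pi r$, integrate over $0<r<T$, and put $v=r\eta$. We get
\begin{equation}\label{split}
\int_{\D_T}\log^+\frac{|f|}\lambda\,dA=\sum_{k=1}^n\Lambda(u_k,t_k).
\end{equation}

We claim that
\begin{equation}\label{merge}
\sum_{k=1}^j\Lambda(u_k,t_k)\ \ge\ j\Lambda(S_j/j,t_j),\qquad j=1,\dots,n.
\end{equation}
For $j=1$ this is an identity. Suppose that it holds for some $j<n$. We have $S_j/j\in\mathcal U$ and $t_j\le t_{j+1}$. Using first Lemma \ref{mono} and then convexity in $u$, we obtain
\begin{align*}
\sum_{k=1}^{j+1}\Lambda(u_k,t_k)&\ge j\Lambda(S_j/j,t_{j+1})+\Lambda(u_{j+1},t_{j+1})\\
&\ge(j+1)\Lambda\bigl(S_{j+1}/(j+1),t_{j+1}\bigr).
\end{align*}
This proves \eqref{merge}.

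Let $\ell$ be the number of indices $k$ with $t_k<0$, so that $\log M=\sum_{k>\ell}t_k$. If $\ell\ge1$, then \eqref{merge}, Lemma \ref{mono} and \eqref{outside} give
\[
\sum_{k=1}^\ell\Lambda(u_k,t_k)\ \ge\ \ell\Lambda(S_\ell/\ell,0)=\int_{\D_T}S_\ell^+\,dA.
\]
For $\ell=0$, the two extreme expressions both vanish. Applying \eqref{outside} to the remaining terms of \eqref{split}, we find that
\[
\int_{\D_T}\log^+\frac{|f|}\lambda\,dA\ \ge\ \int_{\D_T}\Bigl(S_\ell^++\sum_{k>\ell}(u_k-t_k)^+\Bigr)dA\ \ge\ \int_{\D_T}(S_n-\log M)^+\,dA.
\]
By \eqref{Sn} and \eqref{extremal}, the last integral equals $\int_{\D_T}\log^+(|f_M|/\lambda)\,dA$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Since $\rho(|z|)$ is integrable, we may assume that $\Psi(0)=0$. Let $\mu$ be the measure from Lemma \ref{mix}. If $|c|=M$, then $|f_c|$ is obtained from $|f_M|$ by a rotation of the variable, so $f_c$ gives equality in \eqref{ineq}. It remains to prove the inequality and to exclude other cases of equality. Whenever we discuss equality, we assume that $\Psi(e^t)$ is strictly convex and that both sides are finite.

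\textbf{Case (A).} By Tonelli's theorem,
\[
\int_\D\rho(|z|)\Psi(|f|)\,dA=2\pi\int_0^1\rho(r)r\int_0^\infty L^\lambda_r(f)\,d\mu(\lambda)\,dr,
\]
and the same formula holds for $f_M$. So \eqref{ineq} follows from Theorem \ref{circles}.

In the case of equality, there is a set of radii $r$ of positive measure for which $L_r^\lambda(f)=L_r^\lambda(f_M)$ for $\mu$-almost every $\lambda$. Both sides are continuous in $\lambda$, and $\mu$ has full support. Hence, for these $r$, they agree for all $\lambda>0$. The second part of Theorem \ref{circles} gives $f=f_c$ with $|c|=M$.

\textbf{Case (B).} For $y>0$, the set $\{r:\rho(r)>y\}$ is either empty or an interval with endpoints $0$ and $T(y)\le1$. Put $T(y)=0$ when it is empty. Then
\[
\int_\D\rho(|z|)\Psi(|f|)\,dA=\int_0^\infty\int_0^\infty\left(\int_{\D_{T(y)}}\log^+\frac{|f|}\lambda\,dA\right)d\mu(\lambda)\,dy,
\]
and \eqref{ineq} follows from Theorem \ref{disks}.

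Suppose that equality holds. Since $T(y)>0$ on a set of positive measure, there is $T\in(0,1]$ for which Theorem \ref{disks} is an equality for $\mu$-almost every $\lambda$. By continuity, it is an equality for all $\lambda>0$. In other words,
\[
\int_{\D_T}\max(\log|f|,\log\lambda)\,dA=\int_{\D_T}\max(\log|f_M|,\log\lambda)\,dA.
\]
Letting $\lambda\to0$, we obtain $\int_{\D_T}\log|f|\,dA=\int_{\D_T}\log|f_M|\,dA$. On the other hand, for $0<r<1$,
\begin{align*}
\int_\T\log|f(r\zeta)|\,dm(\zeta)&=\sum_{j=1}^{n-1}\log\max(r,|b_j|)-\sum_{k=1}^n\log\max(r,|a_k|)\\
&\ge(n-1)\log r-\log M=\int_\T\log|f_M(r\zeta)|\,dm(\zeta).
\end{align*}
If some $|a_k|<1$, this inequality is strict for every such $r$, which is a contradiction. Thus condition (A) holds, and we have already shown that then $f=f_c$ with $|c|=M$. \qed

\section{Proof of Theorem \ref{sharp}}

Shrinking the annulus, we see that the roots of unity minimize the corresponding integral over every circle $|z|=r$, $0<r<1$. For $0<\varepsilon<1$, take
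\[
P(z)=z^n+1+\varepsilon(z+z^{n-1}).
\]
The real function $e^{-in\theta/2}P(e^{i\theta})=2\cos\frac{n\theta}2+2\varepsilon\cos\frac{(n-2)\theta}2$ has alternating signs at the points $\theta=2\pi j/n$, $j=0,\dots,n$. So all zeros of $P$ lie on $\T$, and therefore
\begin{equation}\label{test}
\int_\T\Psi\left(\gamma\left|\frac{P'(r\zeta)}{P(r\zeta)}\right|\right)dm(\zeta)\ \ge\ \int_\T\Psi\left(\frac{\gamma nr^{n-1}}{|r^n\zeta^n-1|}\right)dm(\zeta).
\end{equation}

Fix $x>0$ and $0<\beta<1$. For small $r$, put $\gamma=x/(nr^{n-1})$. Take $\varepsilon=\beta nr^{n-1}$ if $n\ge3$, and $\varepsilon=\beta r$ if $n=2$. As $r\to0$, the function $\gamma P'(r\zeta)/P(r\zeta)$ tends to $x(\zeta^{n-1}+\beta)$ uniformly on $\T$. Since $|\zeta^{n-1}+\beta|$ has the same distribution as $|1+\beta\zeta|$, inequality \eqref{test} becomes in the limit
\[
\int_\T\Psi(|x+x\beta\zeta|)\,dm(\zeta)\ge\Psi(x).
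\]
Thus the continuous radial function $w\mapsto\Psi(|w|)$ satisfies the local sub-mean value inequality in $\C\setminus\{0\}$, so it is subharmonic there. A radial subharmonic function is a convex function of $\log|w|$. \qed

\section{Proof of Theorem \ref{unequal}}

As in \cite{Newman} and \cite{DTV}, we estimate the radial component of the field by means of Poisson kernels. Denote the integral in the theorem by $I$. Put $\sigma=\sum_kc_k$ and
\[
\Pi_k(z)=\frac{|a_k|^2-|z|^2}{|z-a_k|^2},\qquad X(z)=\re\sum_{k=1}^n\frac{c_kz}{z-a_k}=\frac12\Bigl(\sigma-\sum_{k=1}^nc_k\Pi_k(z)\Bigr).
\]
With the measure $d\nu=dA/|z|=dr\,d\theta$ on $\D$, we have $I\ge\int|X|\,d\nu$.

On the circle $|z|=r$, the function $\Pi_k$ is positive with mean $1$ if $r<|a_k|$, and negative with mean $-1$ if $r>|a_k|$. Hence
\begin{equation}\label{balance}
\int X\,d\nu=2\pi\sum_kc_k(1-|a_k|)=\sum_kc_k\int\Pi_k^-\,d\nu.
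\end{equation}
Since $c_k\le\sigma$, this gives a first bound (for unit charges, compare \cite{DTV}):
\begin{equation}\label{deep}
I\ge\frac{2\pi}\sigma\sum_k(1-|a_k|)c_k^2.
\end{equation}

Next, the function $x\mapsto(x-\sigma)^+$ is $1$-Lipschitz on $\R$ and superadditive on $[0,\infty)$. Therefore
\[
|X|=X+\Bigl(\sum_kc_k\Pi_k-\sigma\Bigr)^+\ge X-\sum_kc_k\Pi_k^-+\sum_k(c_k\Pi_k-\sigma)^+.
\]
By \eqref{balance}, the first two terms cancel after integration. If $a_k\ne0$ and $t>0$, the set $\{\Pi_k>t\}$ is a disk of radius $|a_k|/(1+t)$ contained in $\{|z|<|a_k|\}$. Its $\nu$-measure is thus at least $\pi|a_k|/(1+t)^2$, a bound which is trivial for $a_k=0$. Consequently,
\begin{equation}\label{shallow}
I\ge\sum_kc_k\int_{\sigma/c_k}^\infty\frac{\pi|a_k|}{(1+t)^2}\,dt=\sum_k\frac{\pi|a_k|c_k^2}{\sigma+c_k}\ge\frac\pi{2\sigma}\sum_k|a_k|c_k^2.
\end{equation}
Adding \eqref{deep} to four times \eqref{shallow}, we get $5I\ge2\pi\sigma^{-1}\sum_kc_k^2$. \qed

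\end{document}
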